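\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{tw}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{\bf A classification of CIR equations\\ with independent L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
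\maketitle

\begin{abstract}
We determine all affine term structure models generated by a short rate equation
$$
\dd R(t)=F(R(t))\dd t+\sum_{i=1}^{d}G_i(R(t-))\dd Z_i(t),\quad R(0)=x\geq 0,
$$
with independent L\'evy martingales $Z_1,\dots,Z_d$. Nothing further is assumed about $G$ or $Z$. The state dependent jumps of $R$ have a density $\sum_k v^{-1-\alpha_k}p_k(\ln v)$, where $\alpha_k\in(1,2)$ and the $p_k$ are trigonometric polynomials with positive infimum. Every such density occurs. The total number of frequencies is at most $d$, and this bound is sharp. Barski and \L ochowski obtained sums of stable densities under a regular variation assumption. It follows that this assumption can be dropped if and only if $d\leq 2$.

For continuous $G$ we also classify the models generated by a two-dimensional noise with arbitrary dependence. Finally, we show that a spherical noise gives an almost periodic modulation of a stable model.
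\end{abstract}

\tableofcontents

\section{Introduction}

We study the equation
\begin{equation}\label{sde}
\dd R(t)=F(R(t))\dd t+\sum_{i=1}^{d}G_i(R(t-))\dd Z_i(t),\quad R(0)=x\geq 0,
\end{equation}
in which $F$ and $G=(G_1,\dots,G_d)$ are deterministic and $Z=(Z_1,\dots,Z_d)$ is a L\'evy martingale. Following \cite{BL22}, we say that \eqref{sde} {\it generates an affine model} if it has a nonnegative solution for each $x$ and there are bond prices of the form
$$
P(t,T)=e^{-A(T-t)-B(T-t)R(t)},\quad 0\leq t\leq T,
$$
which become local martingales when discounted at the rate $R$. By a theorem of Filipovi\'c \cite{Fil}, such a model is described by an affine drift and a triplet $(c,m,\mu)$. In the state $x$ the continuous martingale part of $R$ has variance rate $2cx$, and jumps of size $v>0$ arrive with intensity $m(\dd v)+x\mu(\dd v)$. Every triplet can be obtained from an equation driven by Poisson random measures with an extra thinning variable \cite{DL}. The problem is to find those which can be obtained from \eqref{sde}.

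For $d=1$ the answer is known. A Wiener process gives the model of Cox, Ingersoll and Ross \cite{CIR}. Barski and Zabczyk \cite{BZ} showed that the only other possibilities are a stable measure $\mu$, or an additive noise of finite variation.

For $d>1$ Barski and \L ochowski \cite{BL22} proved two theorems. Both assume that $G$ is continuous, together with conditions which force $m=0$.
\begin{itemize}
\item If the $Z_i$ are independent and {\it their Laplace exponents vary regularly at zero}, then $\mu$ is a sum of at most $d$ stable measures \cite[Theorem 3.1]{BL22}. The later papers \cite{BL23,BL24a} keep this assumption.
\item If $Z$ is spherical and {\it $G(x)/|G(x)|$ converges as $x\to0$}, then $\mu$ is stable \cite[Theorem 4.1]{BL22}. In \cite{BL24b} this was extended, with the same assumption on $G$, to radial measures which depend on the direction and have comparable Laplace exponents.
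\end{itemize}

Our main result, Theorem \ref{main}, solves the problem for independent coordinates with no additional hypothesis. The triplets which occur are exactly those with
$$
\mu(\dd v)=\sum_{k=1}^{g}\frac{p_k(\ln v)}{v^{1+\alpha_k}}\,\dd v,
$$
where $\alpha_k\in(1,2)$ and each $p_k$ is a trigonometric polynomial with positive infimum. Each frequency of each $p_k$ uses up one coordinate of the noise, and so does each of the conditions $c>0$ and $m\neq0$. In particular, the bound on the number of stable components from \cite{BL22} remains true once complex indices are admitted. A nonconstant $p_k$ has at least three frequencies, $0$ and $\pm\omega$, so new models appear precisely from $d=3$ on. These models are dense among all models given by a triplet.

Two further theorems concern dependent coordinates and continuous $G$. Theorem \ref{plane} lists all triplets generated by an arbitrary noise in $\R^2$. The new ones come from operator-stable processes. Theorem \ref{sph} treats the noises of \cite{BL22,BL24b} without the assumption on $G/|G|$. The Laplace exponent of $\mu$ is then a power of $b$ times an almost periodic function of $\ln b$, and we determine the possible sets of frequencies. We do not classify the models generated by an arbitrary dependent noise in dimension $d\geq3$. Corollary \ref{notop} shows that the natural extension of the planar answer is false.

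Section \ref{secprel} fixes the notation. Independent coordinates are treated in Section \ref{secind}, the plane in Section \ref{secplane}, and spherical noise in Section \ref{secsph}. The Appendix contains the proof of a lemma of Ax on which the bound for the number of frequencies rests.

\section{Preliminaries}\label{secprel}

\subsection{Setup for the equation}

Let $Q$ be the covariance matrix of the Wiener part of $Z$ and let $\nu$ be its L\'evy measure. As $Z$ is a martingale, $\int(|y|\wedge|y|^2)\nu(\dd y)<\infty$. Put $H(z)=e^{-z}-1+z$. For a measure $\rho$ on $(0,\infty)$ which integrates $v\wedge v^2$, let
$$
J_\rho(b)=\int_0^\infty H(bv)\rho(\dd v),\quad b\geq0.
$$
For $\rho\neq0$ and $b$ running over $(0,\infty)$ we have, see \cite[Proposition 3.4]{BL22},
\begin{equation}\label{Jfacts}
\frac{J_\rho(b)}{b}\ \text{increases from $0$ to}\int v\,\rho(\dd v),\qquad
\frac{J_\rho(b)}{b^2}\ \text{decreases to }0,\qquad bJ_\rho'(b)\leq2J_\rho(b).
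\end{equation}
We also use the formula
\begin{equation}\label{gamma}
\int_0^\infty H(bv)v^{-1-s}\dd v=\Gamma(-s)b^s,\quad 1<\re s<2.
\end{equation}

\subsection{Projections of the noise and problem formulation}

For $z\in\R^d$ let $\nu_z$ be the L\'evy measure of $\langle z,Z\rangle$. It is the image of $\nu$ under $y\mapsto\langle z,y\rangle$ with the mass at zero removed. A {\it triplet} $(c,m,\mu)$ consists of a number $c\geq0$ and measures on $(0,\infty)$ with $\int v\,m(\dd v)<\infty$ and $\int(v\wedge v^2)\mu(\dd v)<\infty$.

\begin{dfn}
A function $G:[0,\infty)\to\R^d$ and a L\'evy martingale $Z$ form a generating pair with triplet $(c,m,\mu)$ if
\begin{equation}\label{pair}
\tfrac12\langle QG(x),G(x)\rangle=cx,\qquad \nu_{G(x)}=m+x\mu,\qquad x\geq0.
\end{equation}
\end{dfn}

By \cite[Proposition 2.1]{BL22}, which is based on \cite[Theorem 5.3]{Fil}, if \eqref{sde} generates an affine model, then $F(x)=a_0+a_1x$ and $(G,Z)$ is a generating pair. The generator of $R$ is then
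$$
\mathcal Af(x)=cxf''(x)+(a_0+a_1x)f'(x)+\int_0^\infty\big(f(x+v)-f(x)-vf'(x)\big)(m+x\mu)(\dd v).
$$
Conversely, let $(G,Z)$ be a generating pair with continuous $G$, and let $a_0\geq\int v\,m(\dd v)$. Then $\mathcal A$ generates a conservative continuous-state branching process with immigration. This process has an affine term structure \cite{Fil}, and it is a weak solution of \eqref{sde} because it solves the corresponding martingale problem \cite{Kurtz}. So, as in \cite{BL22}, the task is to describe the triplets of generating pairs.

The values of $G$ lie in the closed convex cone
$$
K=\{z\in\R^d:\langle z,y\rangle\geq0\text{ for $\nu$-almost all }y\}.
$$
The function $J_\nu(z)=\int H(\langle z,y\rangle)\nu(\dd y)$ is continuous on $K$, and \eqref{pair} gives
\begin{equation}\label{lap}
J_\nu(bG(x))=J_m(b)+xJ_\mu(b),\quad b,x\geq0.
\end{equation}

\section{Noise with independent coordinates}\label{secind}

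\subsection{Main results}

A {\it trigonometric polynomial} is a real-valued finite sum $p(t)=\sum_{\tau\in\R}\hat p(\tau)e^{\ii\tau t}$. Its {\it frequencies} are the numbers $\tau$ with $\hat p(\tau)\neq0$. They need not be commensurable. We write $n(p)$ for the number of frequencies and $\|p\|$ for the supremum norm.

\begin{tw}\label{main}
\begin{enumerate}[(A)]
\item Let $(G,Z)$ be a generating pair in $\R^d$ with triplet $(c,m,\mu)$, and let the coordinates of $Z$ be independent. Then
\begin{equation}\label{form}
\mu(\dd v)=\sum_{k=1}^{g}\frac{p_k(\ln v)}{v^{1+\alpha_k}}\,\dd v,
\end{equation}
where $g\geq0$, $2>\alpha_1>\dots>\alpha_g>1$, and the $p_k$ are trigonometric polynomials with $\inf p_k>0$. Moreover,
\begin{equation}\label{count}
N:=\one_{\{c>0\}}+\one_{\{m\neq0\}}+\sum_{k=1}^g n(p_k)\leq d.
\end{equation}
\item Every triplet with $\mu$ as in \eqref{form} belongs to a generating pair, in some finite dimension, with independent coordinates and continuous $G$.
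\item Fix the indices $\alpha_k$ and the frequencies of the $p_k$. There is $\delta>0$ such that, if $\|p_k/\hat p_k(0)-1\|<\delta$ for all $k$, the pair in (B) can be found in dimension $N$.
\end{enumerate}
\end{tw}

In part (A) the function $G$ is arbitrary. The next statement is the direct counterpart of \cite[Theorem 3.1]{BL22}.

\begin{cor}\label{powers}
Let $(G,Z)$ be as in Theorem \ref{main}(A), with $m=0$. Then the Laplace exponent of $\langle G(x),Z\rangle$ equals
$$
x\sum_{k=1}^{N}\eta_kb^{s_k},\qquad N\leq d,\quad \eta_k\in\C,\quad s_k\in\{2\}\cup\{s\in\C:1<\re s<2\}.
$$
If $d\leq2$, then all $s_k$ are real and all $\eta_k$ are positive.
\end{cor}
\pf The exponent is $x(cb^2+J_\mu(b))$, so \eqref{gamma} gives the formula. A positive nonconstant $p_k$ has $n(p_k)\geq3$, which \eqref{count} excludes for $d\leq2$.\epf

Although \eqref{form} is restrictive, it allows one to approximate any model.

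\begin{cor}
For every triplet $(c,m,\mu)$ there are measures $\mu_n$ of the form \eqref{form}, with $g=1$, such that $J_{\mu_n}\to J_\mu$ locally uniformly.
\end{cor}
\pf Fix $\alpha\in(1,2)$. After truncating and smoothing $\mu$, we may assume that it has a density $v^{-1-\alpha}f(\ln v)$ with $f\geq0$ continuous and compactly supported. Extend $f|_{[-n,n]}$ periodically, approximate it within $1/n$ by a trigonometric polynomial, and add $2/n$. The resulting polynomials have positive infimum and converge to $f$ boundedly and pointwise. The claim follows by dominated convergence.\epf

\subsection{Auxiliary results}

Let $\mathcal M$ be the space of complex Radon measures $\rho$ on $(0,\infty)$ with $\int(v\wedge v^2)|\rho|(\dd v)<\infty$. For $a>0$ let $D_a\rho$ be the image of $\rho$ under $v\mapsto av$, and put $D_0\rho=0$. The finite sums $\sigma=\sum_j\sigma_jD_{a_j}$, with $\sigma_j\in\C$ and $a_j>0$, form a commutative ring $\mathcal D$. The map $\sigma\mapsto\hat\sigma(s)=\sum_j\sigma_ja_j^s$ embeds it in the ring of entire functions, so it has no zero divisors. Therefore
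$$
\MP=\{\rho\in\mathcal M:\ \sigma\rho=0\text{ for some }\sigma\in\mathcal D\setminus\{0\}\}
$$
is a dilation invariant linear space, and $\sigma\rho\in\MP$ with $\sigma\neq0$ implies $\rho\in\MP$.

\begin{lem}\label{sep}
Let $a_{1,n},\dots,a_{k,n}>0$, $n\geq1$. Assume that each sequence $(a_{i,n}/a_{j,n})_n$ with $i\neq j$ has pairwise distinct terms, and let $x_n$ be pairwise distinct numbers. If $\rho,\rho_1,\dots,\rho_k\in\mathcal M$ satisfy
$$
x_nD_{a_{1,n}}\rho+\sum_{j=1}^kD_{a_{j,n}}\rho_j\in\MP,\quad n\geq1,
$$
then $\rho,\rho_1,\dots,\rho_k\in\MP$.
\end{lem}
\pf We claim that the vectors $(x_nD_{a_{1,n}},D_{a_{1,n}},\dots,D_{a_{k,n}})$ have rank $k+1$ over the field of fractions of $\mathcal D$. Otherwise there are $\sigma,\sigma_1,\dots,\sigma_k\in\mathcal D$, not all zero, with
$$
(x_n\sigma+\sigma_1)D_{a_{1,n}}+\sum_{j=2}^k\sigma_jD_{a_{j,n}}=0,\quad n\geq1.
$$
For large $n$ the ratios $a_{i,n}/a_{j,n}$ avoid any given finite set, so no dilation appears in two of these $k$ summands. Each summand then vanishes. Using two large values of $n$ we get $\sigma=\sigma_1=\dots=\sigma_k=0$, a contradiction.

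Thus some $k+1$ of the vectors have a determinant $\Delta\in\mathcal D\setminus\{0\}$. By Cramer's rule $\Delta\rho$ and all $\Delta\rho_j$ belong to $\MP$.\epf

In the variable $\ln v$ the elements of $\MP$ are mean periodic, and the function $M_\rho$ below is their Fourier--Carleman transform, cf.\ \cite{Kahane}.

\begin{lem}\label{mellin}
For $\rho\in\MP$ there is a meromorphic function $M_\rho$ on $\C$ such that
\begin{equation}\label{M}
M_\rho(s)=\int_{(0,1]}v^s\rho(\dd v)\ \text{ for }\re s\geq2,\qquad M_\rho(s)=-\int_{(1,\infty)}v^s\rho(\dd v)\ \text{ for }\re s\leq1.
\end{equation}
It has the following properties.
\begin{enumerate}[(a)]
\item All poles lie in the strip $1<\re s<2$. For $h>0$ the function $M_{D_h\rho}(s)-h^sM_\rho(s)$ is entire.
\item If $M_\rho$ has no poles, then $\rho=0$. In particular, $\rho=0$ if $\int v\,|\rho|(\dd v)<\infty$.
\item Let $\rho\geq0$, $\rho\neq0$. There are $\alpha\in(1,2)$ and an integer $k\geq0$ such that $M_\rho$ has no poles with $\re s>\alpha$, and its poles with $\re s=\alpha$ have order at most $k+1$. The function
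$$
\varphi(\tau)=\frac1{k!}\lim_{\varepsilon\downarrow0}\varepsilon^{k+1}M_\rho(\alpha+\varepsilon+\ii\tau),\quad\tau\in\R,
$$
is positive definite and $\varphi(0)>0$. For some constants $C,L$ and all large $h$,
\begin{equation}\label{growth}
h^\alpha(\ln h)^k\leq C\,(D_h\rho)([1/L,L]).
\end{equation}
\end{enumerate}
\end{lem}
\pf (a) The function $E_a(s)=\int v^s(\one_{(0,1/a]}-\one_{(0,1]})(v)\rho(\dd v)$ is entire and of exponential type. Let $I_\rho$ denote either of the two right-hand sides in \eqref{M}. In both cases $I_{D_a\rho}(s)=a^s(I_\rho(s)+E_a(s))$. Hence, if $\sigma\rho=0$ with $\sigma=\sum_j\sigma_jD_{a_j}\neq0$, both are restrictions of
\begin{equation}\label{quot}
M_\rho(s)=-\frac1{\hat\sigma(s)}\sum_j\sigma_ja_j^sE_{a_j}(s).
\end{equation}
The integrals in \eqref{M} are bounded on their closed half-planes, so there are no poles there.

(b) An entire quotient of two functions of exponential type is of exponential type \cite{Levin}. By the Phragm\'en--Lindel\"of principle $M_\rho$ is then bounded in the strip as well, hence constant. It tends to $0$ as $s\to-\infty$. So both integrals in \eqref{M} vanish, and $\rho=0$ by uniqueness of the Fourier transform. If $\int v\,|\rho|(\dd v)<\infty$, the first integral is holomorphic for $\re s>1$ and there are no poles.

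(c) Let $\alpha$ be the abscissa of convergence of the first integral. By (b), $\alpha>1$. By Landau's theorem \cite[Chapter II, \S5]{Widder}, the Laplace transform of a nonnegative measure is singular at its abscissa of convergence. So $\alpha$ is a pole, and $\alpha<2$. Let $k+1$ be its order. For $\varepsilon>0$ the function $\tau\mapsto M_\rho(\alpha+\varepsilon+\ii\tau)$ is positive definite, and in particular bounded by its value at $0$. This gives the claims about the poles and about $\varphi$.

The same $\sigma$ annihilates all the measures $D_h\rho$. Fix a small circle around $\alpha$ such that $\hat\sigma$ has no zeros on it or inside it, except at $\alpha$. Formula \eqref{quot}, applied to $D_h\rho$, bounds $|M_{D_h\rho}|$ on this circle by a constant times $(D_h\rho)([1/L,L])$, where $L=\max_j\max\{a_j,1/a_j\}$. By (a), the residue of $M_{D_h\rho}$ at $\alpha$ is $h^\alpha(\ln h)^k(\varphi(0)+o(1))$ as $h\to\infty$. This proves \eqref{growth}.\epf

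The bound \eqref{count} comes from differential algebra. Let $I$ be an open interval, $\mathcal O$ the ring of complex-valued real analytic functions on $I$, and $\K$ its field of fractions. Let $\kd:\K\to\Omega$ be the universal derivation of $\K$ over $\C$, so that $\Omega$ is the $\K$-vector space of K\"ahler differentials. For $f\in\mathcal O$ put
$$
\omega(f)=e^{-f}\kd(e^f)-\kd f\in\Omega.
$$
The map $\omega$ is $\Q$-linear and vanishes on constants. The following fact is the central step in the proof of the theorem of Ax \cite{Ax}; see also \cite{Kirby}. Its proof is recalled in the Appendix.

\begin{lem}[Ax]\label{ax}
If $f_1,\dots,f_r\in\mathcal O$ are linearly independent over $\Q$ modulo constants, then $\omega(f_1),\dots,\omega(f_r)$ are linearly independent over $\K$.
\end{lem}

\begin{lem}\label{line}
Let $u_1,\dots,u_n\in\mathcal O$ be real-valued and let $\alpha>0$. There are at most $n$ numbers $s$ with $\re s=\alpha$ for which the identity function $y$ on $I$ is a $\C$-linear combination of $e^{su_1(y)},\dots,e^{su_n(y)}$.
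\end{lem}
\pf First we note that for $b_l\in\K$ and $f_l\in\mathcal O$,
\begin{equation}\label{realpart}
\sum_lb_l\,\omega(f_l)=0\quad\Longrightarrow\quad\sum_lb_l\,\kd(\re f_l)=0.
\end{equation}
Indeed, write $f_l=\sum_jq_{lj}g_j+\text{const}$, with $q_{lj}\in\Q$ and with $g_j$ linearly independent over $\Q$ modulo constants. Lemma \ref{ax} gives $\sum_lb_lq_{lj}=0$ for each $j$, while $\kd(\re f_l)=\sum_jq_{lj}\kd(\re g_j)$.

For each $s$ with the stated property write $y=\sum_jb_{sj}$, where $b_{sj}$ is a constant multiple of $e^{su_j}$. Put $\zeta_s=\sum_jb_{sj}\kd u_j$. Then
\begin{equation}\label{dy}
\kd y=s\zeta_s+\sum_jb_{sj}\,\omega(su_j).
\end{equation}
Let $\partial:\Omega\to\K$ be the $\K$-linear map with $\partial(\kd f)=f'$. It annihilates every $\omega(f)$, so $\partial(s\zeta_s)=1$. In particular $\zeta_s\neq0$. All $\zeta_s$ lie in the span of $\kd u_1,\dots,\kd u_n$, so it suffices to show that they are linearly independent over $\K$.

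Suppose not. Take a nontrivial relation $\sum_sa_s\,s\zeta_s=0$, $a_s\in\K$, with the least number of terms. It has at least two terms. Applying $\partial$ gives $\sum_sa_s=0$. So \eqref{dy} yields $\sum_{s,j}a_sb_{sj}\omega(su_j)=0$. Since $\re(su_j)=\alpha u_j$, \eqref{realpart} gives $\sum_sa_s\zeta_s=0$. If $a_{s_0}\neq0$, then $\sum_sa_s(s-s_0)\zeta_s=0$ is a shorter nontrivial relation, a contradiction.\epf

The last lemma yields strict positivity. The elimination in its proof is a simple case of Abel's method for functional equations; see \cite{MPP} for related equations in web geometry.

\begin{lem}\label{pos}
Let $I\subset(0,\infty)$, let $u_1,\dots,u_n\in\mathcal O$ be real-valued and let $\alpha>0$. Let $\psi_1,\dots,\psi_n$ be positive definite functions on $\R$, not necessarily continuous, with $\psi_j(0)>0$. Assume that
\begin{equation}\label{poseq}
\sum_j\psi_j(\tau)e^{(\alpha+\ii\tau)u_j(y)}=y\,\eta(\tau),\quad\tau\in\R,\ y\in I,
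\end{equation}
where $\eta\not\equiv0$ has finite support. Then $p(t)=\sum_\tau\eta(\tau)e^{-\ii\tau t}$ is real-valued and $\inf p>0$.
\end{lem}
\pf Multiplication by $e^{(\alpha+\ii\tau)a}$, $a\in\R$, preserves positive definiteness. So we may merge the terms whose functions $u_j$ differ by a constant. The sum then runs over $j=0,1,\dots,n$, with a new $n$, where $u_0\equiv0$, $\psi_0$ may be zero, and no difference $u_j-u_l$ with $j\neq l$ is constant. We have $n\geq1$ because $\eta\not\equiv0$.

Choose $y_0$ at which $u_0',\dots,u_n'$ take distinct values. Put $s=\alpha+\ii\tau$ and differentiate \eqref{poseq} $l$ times at $y_0$:
$$
\sum_{j=1}^nW_{lj}(s)\,\psi_j(\tau)e^{su_j(y_0)}=0,\quad l=2,\dots,n+1.
$$
Here $W_{lj}$ is a polynomial with leading term $(u_j'(y_0)s)^l$. By Vandermonde's formula $\det(W_{lj})$ is a nonzero polynomial. Hence $\psi_1,\dots,\psi_n$ have finite support, and by \eqref{poseq} so does $\psi_0$.

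The supports generate a group isomorphic to some $\mathbb Z^r$. Herglotz's theorem on this group shows that the trigonometric polynomials $r_j(t)=\sum_\tau\psi_j(\tau)e^{-\ii\tau t}$ are nonnegative. By \eqref{poseq},
$$
y\,p(t)=\sum_{j=0}^ne^{\alpha u_j(y)}r_j(t-u_j(y)).
$$
Let $y$ run over a nondegenerate compact subinterval of $I$, and let $U$ be its image under $-u_1$. Then $p(t)\geq\delta\max_{u\in U}r_1(t+u)$ for some $\delta>0$ and all $t$. The interval $U$ is nondegenerate. So $\max_U|\cdot|$ is a norm on the finite-dimensional span of the translates of $r_1$, and it dominates a positive multiple of the mean value. All translates of $r_1$ have the mean value $\psi_1(0)>0$. Therefore $\inf p>0$.\epf

\subsection{Proof of Theorem \ref{main}(A)}

By independence $Q$ is diagonal, with entries $q_i$, and $\nu$ is carried by the axes. Let $\nu_i$ be the L\'evy measure of $Z_i$. If $G_i\equiv0$ we replace $Z_i$ by $0$, and if $\nu_i=0$ we replace $G_i$ by $|G_i|$. In the remaining case the jumps of $Z_i$ and the nonzero values of $G_i$ have a common sign, because each $\nu_{G(x)}$ is carried by $(0,\infty)$. Changing the signs of both if necessary, we may assume that all $G_i\geq0$ and all $\nu_i$ are carried by $(0,\infty)$. With $\nu_0:=-m$ and $G_0:\equiv1$, condition \eqref{pair} becomes
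\begin{equation}\label{basic}
\sum_{i=0}^dD_{G_i(x)}\nu_i=x\mu,\qquad\sum_{i=1}^dq_iG_i(x)^2=2cx.
\end{equation}

\medskip\noindent{\it Step 1. Decomposition into blocks.}
A single $\nu_i$ can be very irregular \cite[Example 2.5]{BL22}, so we have to group the coordinates. A {\it block} $\beta$ consists of a nonempty set $S_\beta\subset\{0,\dots,d\}$ and positive numbers $(a_i)_{i\in S_\beta}$, with $a_{\min S_\beta}=1$, such that
$$
\rho_\beta:=\sum_{i\in S_\beta}D_{a_i}\nu_i\in\MP
$$
and no proper nonempty subsum belongs to $\MP$. We show that $\mu\in\MP$ and that there are finitely many blocks.

Any sequence of vectors $(a_{i,n})_{i\in S}$ with positive entries has a subsequence along which each ratio $a_{i,n}/a_{j,n}$ is either constant or has pairwise distinct terms. The indices with constant ratios form classes. The sum of $D_{a_{i,n}}\nu_i$ over the class of $j$ equals $D_{a_{j,n}}\rho_j$, with $\rho_j$ independent of $n$.

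Apply this to $a_{i,n}=G_i(x_n)$, where $x_n$ are distinct points for which the set $S=\{i:G_i(x_n)>0\}$ is the same. We take the class of $0$ as the first class and $\rho=-\mu$. Then \eqref{basic} and Lemma \ref{sep} give $\mu\in\MP$.

Next, suppose that infinitely many blocks share a set $S$. A sequence of distinct such blocks produces at least two classes. By Lemma \ref{sep} with $\rho=0$, the sum over each class lies in $\MP$. This contradicts the definition of a block.

Now fix $x$. Among the terms of the first sum in \eqref{basic} with $G_i(x)>0$, choose a minimal nonempty subsum lying in $\MP$. Remove it and repeat. What remains always lies in $\MP$, since $x\mu\in\MP$. This gives
\begin{equation}\label{blocks}
x\mu=\sum_\beta D_{h_\beta(x)}\rho_\beta,
\end{equation}
where $h_\beta(x)=0$ for the blocks which were not used. The blocks with $h_\beta(x)>0$ have disjoint sets $S_\beta$, and for them $G_i(x)=a_ih_\beta(x)$, $i\in S_\beta$.

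Let $\mathcal B$ be the set of blocks such that $0\notin S_\beta$, $\rho_\beta\neq0$, and $q_i=0$ for all $i\in S_\beta$. We claim that for large $x$
\begin{equation}\label{dprime}
\#\{\beta\in\mathcal B:h_\beta(x)>0\}\leq d':=d-\one_{\{c>0\}}-\one_{\{m\neq0\}}.
\end{equation}
If $m\neq0$, then $\nu_0\notin\MP$ by Lemma \ref{mellin}(b). So the block used at $x$ which contains $0$ also contains an index $i\geq1$. For this index $G_i(x)=a_i$ is bounded independently of $x$. If $c>0$, some index $j$ satisfies $q_jG_j(x)^2\geq2cx/d$, and for large $x$ it differs from $i$. Neither index lies in a block from $\mathcal B$ used at $x$. This proves \eqref{dprime}.

\medskip\noindent{\it Step 2. The limit $x\to\infty$.}
Fix $s$ with $1<\re s<2$ and $j\geq1$. For $\rho\in\MP$ let $\kappa_j(\rho)$ be the coefficient of $(z-s)^{-j}$ in the Laurent expansion of $M_\rho(z)$ at $s$. It is linear in $\rho$. By Lemma \ref{mellin}(a),
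\begin{equation}\label{laurent}
\kappa_j(D_h\rho)=h^s\sum_{l\geq0}\kappa_{j+l}(\rho)\frac{(\ln h)^l}{l!},
\end{equation}
where the sum is finite. This expression is bounded when $h$ is bounded. If $\beta\notin\mathcal B$, then $\rho_\beta=0$, or $h_\beta\leq1$, or $h_\beta(x)=O(\sqrt x)$. Since $\re s<2$, in each case $\kappa_j(D_{h_\beta(x)}\rho_\beta)=o(x)$.

For $\beta\in\mathcal B$ let $\alpha_\beta,k_\beta,\varphi_\beta$ be given by Lemma \ref{mellin}(c), and put $\ell_\beta(h)=h^{\alpha_\beta}(\ln h)^{k_\beta}$. By \eqref{basic}, $D_{h_\beta(x)}\rho_\beta\leq m+x\mu$. So \eqref{growth} gives
\begin{equation}\label{hbound}
\ell_\beta(h_\beta(x))\leq C(1+x)\quad\text{whenever $h_\beta(x)$ is large}.
\end{equation}
For integers $n\geq2$ define $w_\beta(n)>1$ by $\ell_\beta(w_\beta(n))=n$. Each $\varphi_\beta$ has countable support. By a diagonal argument there is a sequence of integers $n\to\infty$ along which
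$$
w_\beta(n)^{\ii\tau}\varphi_\beta(\tau)\longrightarrow\psi_\beta(\tau)\quad\text{for all }\beta\in\mathcal B,\ \tau\in\R.
$$
The limits are positive definite and $\psi_\beta(0)>0$.

Fix $y>0$. By \eqref{hbound} the ratios $h_\beta(ny)/w_\beta(n)$ are bounded. Pass to a subsequence, which may depend on $y$, along which they converge to numbers $z_\beta(y)\geq0$ and each $h_\beta(ny)$ is bounded or tends to infinity. We claim that
\begin{equation}\label{limit}
\frac1n\,\kappa_j(D_{h_\beta(ny)}\rho_\beta)\longrightarrow
\begin{cases}\psi_\beta(\tau)z_\beta(y)^s&\text{if $j=1$ and $s=\alpha_\beta+\ii\tau$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Write $h=h_\beta(ny)$ and $w=w_\beta(n)$. If $h$ is bounded, then $z_\beta(y)=0$ and the claim is clear. If $h\to\infty$, then
$$
\frac{\ell_\beta(h)}{n}=\Big(\frac hw\Big)^{\alpha_\beta}\Big(\frac{\ln h}{\ln w}\Big)^{k_\beta}\longrightarrow z_\beta(y)^{\alpha_\beta},
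$$
because $\ln h/\ln w$ is bounded and tends to $1$ when $z_\beta(y)>0$. In the first case of \eqref{limit}, the expression \eqref{laurent} equals $\ell_\beta(h)(h/w)^{\ii\tau}w^{\ii\tau}(\varphi_\beta(\tau)+o(1))$. In the second case it is $o(\ell_\beta(h))$. This proves \eqref{limit}.

Apply $\kappa_j$ to \eqref{blocks} with $x=ny$, divide by $n$ and pass to the limit. The cases $j\geq2$ show that all poles of $M_\mu$ are simple. Let $\eta(s)$ be the residue of $M_\mu$ at $s$. The case $j=1$ gives
\begin{equation}\label{system}
\sum_{\beta\in\mathcal B:\ \alpha_\beta=\alpha}\psi_\beta(\tau)z_\beta(y)^{\alpha+\ii\tau}=y\,\eta(\alpha+\ii\tau),\qquad\alpha\in(1,2),\ \tau\in\R,\ y>0.
\end{equation}
The functions $\psi_\beta$ do not depend on $y$. By \eqref{dprime}, for each $y$ at most $d'$ of the numbers $z_\beta(y)$ are positive.

\medskip\noindent{\it Step 3. An analytic arc of solutions.}
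For uncountably many $y$ the set $\{\beta:z_\beta(y)>0\}$ is one and the same set $\mathcal B'$, and $\#\mathcal B'\leq d'$. Let $X$ be the set of $(y,u)\in(0,\infty)\times\R^{\mathcal B'}$ such that
\begin{equation}\label{arc}
\sum_{\beta\in\mathcal B':\ \alpha_\beta=\alpha}\psi_\beta(\tau)e^{(\alpha+\ii\tau)u_\beta}=y\,\eta(\alpha+\ii\tau),\qquad\alpha\in(1,2),\ \tau\in\R.
\end{equation}
By \eqref{system}, $y$ takes uncountably many values on $X$.

Only countably many of these equations are nontrivial. Write them as $f_l=0$ with entire functions $f_l$. If $\varepsilon_l>0$ decrease fast enough, the series $\sum_l\varepsilon_lf_l(w)\overline{f_l(\bar w)}$ defines an entire function, and $X$ is its real zero set in the region $y>0$. The zero set of a real analytic function is a countable union of connected analytic submanifolds; see \cite[Section 2]{BM}. On one of them $y$ is not constant, so its differential is nonzero at some point. Hence \eqref{arc} has a real analytic solution $u=u(y)$ on an open interval $I\subset(0,\infty)$.

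\medskip\noindent{\it Step 4. Conclusion.}
By \eqref{arc} and Lemma \ref{line}, the number of poles of $M_\mu$ on a line $\re s=\alpha$ is at most $\#\{\beta\in\mathcal B':\alpha_\beta=\alpha\}$. So $M_\mu$ has at most $d'$ poles in total.

For $1<\re s<2$ the measure $v^{-1-s}\dd v$ is annihilated by $D_2-2^sD_1$, and its transform at $z$ is $1/(z-s)$. Thus $\mu-\sum_s\eta(s)v^{-1-s}\dd v$ belongs to $\MP$ and its transform has no poles. By Lemma \ref{mellin}(b) it is zero. Let $\alpha_1>\dots>\alpha_g$ be the real parts of the poles, and put $p_k(t)=\sum_\tau\eta(\alpha_k+\ii\tau)e^{-\ii\tau t}$. Then \eqref{form} and \eqref{count} hold. By \eqref{arc} and Lemma \ref{pos}, each $p_k$ is real-valued with $\inf p_k>0$.\epf

\subsection{Proof of Theorem \ref{main}(B) and (C)}\label{secconstr}

If $c>0$ we use a standard Wiener process with the coefficient $\sqrt{2cx}$. If $m\neq0$ we use a compensated subordinator with L\'evy measure $m$ and the coefficient $1$. Triplets add when independent noises are put side by side. So it remains to realize $(0,0,\mu)$ for $\mu(\dd v)=v^{-1-\alpha}p(\ln v)\dd v$, using $n(p)$ coordinates in part (C).

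Let $V$ be the real space of trigonometric polynomials whose frequencies are among those of $p$. It contains the constants and has dimension $n(p)$. For $r\in V$ put
$$
\rho_r(\dd v)=v^{-1-\alpha}r(\ln v)\dd v,\qquad (T_hr)(t)=h^\alpha r(t-\ln h),\qquad T_0r=0.
$$
Then $D_h\rho_r=\rho_{T_hr}$, $\|T_hr\|=h^\alpha\|r\|$, and $T_hr$ is continuous in $h\geq0$. Let $O\subset V$ be the closure of the set of translates of $p$. It is compact. It is enough to find nonnegative $r_1,\dots,r_d\in V$ and continuous functions $h_i:O\to[0,\infty)$ such that
\begin{equation}\label{section}
\sum_{i=1}^dT_{h_i(f)}r_i=f,\quad f\in O.
\end{equation}
Indeed, let $Z_i$ be independent pure jump martingales with L\'evy measures $\rho_{r_i}$, and put
\begin{equation}\label{Gdef}
G_i(x)=x^{1/\alpha}h_i\big(p(\cdot+\alpha^{-1}\ln x)\big),\qquad G_i(0)=0.
\end{equation}
Then $G$ is continuous and $\sum_iT_{G_i(x)}r_i=T_{x^{1/\alpha}}p(\cdot+\alpha^{-1}\ln x)=xp$, which is \eqref{pair}.

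We start with a local solution of \eqref{section}. Suppose that $r_1,\dots,r_d$ span $V$. The partial derivatives of $h\mapsto\sum_iT_{h_i}r_i$ at $(1,\dots,1)$ are $\alpha r_i-r_i'$. They span $V$, since $\alpha-\dd/\dd t$ is invertible on $V$. By the implicit function theorem, \eqref{section} has a smooth positive solution for $f$ in a ball around $\sum_ir_i$.

\medskip\noindent{\it Part (C).} Multiplying all L\'evy measures by a constant, we may assume that $\hat p(0)=1$. Take the functions $(1+\cos\tau t)/(2n(p))$ and $(1+\sin\tau t)/(2n(p))$ for the positive frequencies $\tau$, together with $1$ minus their sum. They are nonnegative, form a basis of $V$, and add up to $1$. If $\|p-1\|$ is small enough, then $O$ lies in the ball on which the local solution is defined.

\medskip\noindent{\it Part (B).} Let $\varepsilon=\frac12\inf p$ and $r=p-\varepsilon$. The constant $1$ is an interior point of the convex cone in $V$ generated by the translates of $r$. Otherwise some linear functional $\ell\neq0$ would be nonnegative on this cone and satisfy $\ell(1)\leq0$. The function $a\mapsto\ell(r(\cdot+a))$ would be a nonnegative trigonometric polynomial with mean value $\hat r(0)\ell(1)\leq0$, hence zero. Since $r$ has the same frequencies as $p$, this would force $\ell=0$.

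Consequently the constant $\varepsilon$ is a finite sum of positive multiples of translates of $r$ which span $V$. These functions form the first group of coordinates. They solve \eqref{section} locally, on a ball $\|f-\varepsilon\|<\delta$.

Cover $O$ by open balls of radius $\delta/2$ centred at translates $f_1,\dots,f_k$ of $p$. Let $\chi_1,\dots,\chi_k$ be a subordinate partition of unity on $O$, and fix an integer $L>4k\|r\|/\delta$. The second group consists of $L$ copies of each function $(f_j-\varepsilon)/L$, with
$$
h_{jl}(f)=\min\{1,(L\chi_j(f)-l+1)^+\},\quad l=1,\dots,L.
$$
For fixed $j$ and $f$ these numbers add up to $L\chi_j(f)$, and at most one of them differs from $0$ and $1$. Therefore
$$
\Big\|\sum_{l=1}^LT_{h_{jl}(f)}\frac{f_j-\varepsilon}{L}-\chi_j(f)(f_j-\varepsilon)\Big\|\leq\frac{2\|r\|}{L}.
$$
The remainder $f-\sum_{j,l}T_{h_{jl}(f)}(f_j-\varepsilon)/L$ is continuous in $f$. Its distance from the constant $\varepsilon$ is at most $\delta/2+2k\|r\|/L<\delta$. Representing it by the first group gives \eqref{section}.\epf

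\begin{rem}\label{remsph}\rm
In part (B) every $r_i$ is a positive multiple of $T_{a_i}r$ for some $a_i>0$. Replacing $(G_i,Z_i)$ by $(a_iG_i,Z_i/a_i)$ makes all the L\'evy measures proportional to $\rho_r$. The noise is then also spherical in the sense of \cite{BL22}, with radial part $\rho_r$ and with spherical part carried by the unit vectors of the axes.
\end{rem}

\subsection{An example in dimension three}

\begin{ex}\label{ex3}\rm
Fix $\alpha\in(1,2)$ and $\omega>0$. Let $Z_1,Z_2,Z_3$ be independent pure jump martingales with L\'evy measures
$$
\frac{1+\cos(\omega\ln v-2\pi j/3)}{3v^{1+\alpha}}\,\dd v,\quad j=1,2,3.
$$
The corresponding polynomials $r_j$ add up to $1$ and form a basis of the span of $1,\cos\omega t,\sin\omega t$. For small $\varepsilon>0$, the local solution from Subsection \ref{secconstr} and formula \eqref{Gdef} give a generating pair with
$$
c=0,\qquad m=0,\qquad\mu(\dd v)=\frac{1+\varepsilon\cos(\omega\ln v)}{v^{1+\alpha}}\,\dd v.
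$$
This measure is not a sum of stable measures. After the rescaling of Remark \ref{remsph}, the pair satisfies all assumptions of \cite[Theorem 3.1]{BL22} except regular variation. It also satisfies all assumptions of \cite[Theorem 4.1]{BL22} except the convergence of $G/|G|$. Splitting $Z_3$ into independent identically distributed summands gives such an example for each $d\geq3$.

The example does not depend on the use of weak solutions. We have $G_j(x)=x^{1/\alpha}k_j(\ln x)$ with $k_j=1+O(\varepsilon)$ and $k_j'=O(\varepsilon)$ uniformly. So $G_j$ is increasing, locally $\frac12$-H\"older and zero at the origin. For such coefficients, positive jumps and an affine drift, pathwise uniqueness holds by \cite[Section 3]{FL}. Hence the solution is strong.
\end{ex}

\section{Generating equations on a plane}\label{secplane}

From now on the coordinates of $Z$ may be dependent.

\subsection{Main result}

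\begin{tw}\label{plane}
A triplet $(c,m,\mu)$ belongs to a generating pair in $\R^2$ with continuous $G$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $m$ is arbitrary and $cb^2+J_\mu(b)=\eta b^\alpha$ with $\eta\geq0$, $\alpha\in(1,2]$.
\item $m=0$, $c$ is arbitrary and $J_\mu(b)=\eta b^\alpha$ with $\eta>0$, $\alpha\in(1,2)$.
\item $m=0$, $c=0$ and, for some $2>\alpha_1>\alpha_2>1$ and a finite measure $\lambda$ on $[0,1]$,
$$
\mu(A)=\int_{[0,1]}\int_0^\infty\one_A\big(\xi r^{1/\alpha_1}+(1-\xi)r^{1/\alpha_2}\big)\frac{\dd r}{r^2}\,\lambda(\dd\xi).
$$
\end{enumerate}
\end{tw}

In case (c) one can take $G(x)=(x^{1/\alpha_1},x^{1/\alpha_2})$ and a noise which is operator-stable in the sense of Sharpe \cite{Sharpe}.

\begin{rem}\rm
Measures $\lambda$ carried by $\{0,1\}$ give sums of two stable measures. Other choices give new models. For $\lambda=\delta_{1/2}$ the tail $\mu((v,\infty))$ is equivalent to $(2v)^{-\alpha_1}$ at zero and to $(2v)^{-\alpha_2}$ at infinity. At $v=1$ it equals $1>2^{-\alpha_1}+2^{-\alpha_2}$. So $\mu$ is not a sum of two stable measures.
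\end{rem}

\subsection{Auxiliary results}

The function $\sqrt H$ is increasing on $[0,\infty)$. It is also subadditive, because $H(z)/z^2$ decreases. By Minkowski's inequality,
\begin{equation}\label{mink}
\sqrt{J_\nu(z)}\leq\sqrt{J_\nu(z+z')}\leq\sqrt{J_\nu(z)}+\sqrt{J_\nu(z')},\quad z,z'\in K.
\end{equation}
We call $\nu$ {\it full} if its support spans $\R^d$. Then $K$ contains no line, and $J_\nu$ has a positive minimum on the compact set $\Sigma=K\cap\Sp^{d-1}$. We write $\theta(x)=G(x)/|G(x)|$. The next lemma holds in every dimension.

\begin{lem}\label{full}
Let $(G,Z)$ be a generating pair with full $\nu$ and $\mu\neq0$.
\begin{enumerate}[(a)]
\item We have $|G(x)|\to\infty$ as $x\to\infty$, and $\int|y|\,\nu(\dd y)=\infty$.
\item If $m=0$, then $c=0$, $G(x)\neq0$ for $x>0$, $G(x)\to0$ as $x\to0$, and
\begin{equation}\label{dir}
xJ_\mu(b/|G(x)|)=J_\nu(b\theta(x)),\quad b,x>0.
\end{equation}
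\end{enumerate}
\end{lem}
\pf Let $\kappa=\min_\Sigma J_\nu$.

(a) By \eqref{lap}, $J_\nu(G(x))\to\infty$, so $|G(x)|\to\infty$. Suppose that $\int|y|\,\nu(\dd y)<\infty$. Then $J_\nu(z)=\langle z,\int y\,\nu(\dd y)\rangle+o(|z|)$ as $|z|\to\infty$ in $K$. Also $J_\nu(z)\geq\kappa|z|$ for $|z|\geq1$. Hence $J_\nu(bG(x))/J_\nu(G(x))\to b$. By \eqref{lap} this limit equals $J_\mu(b)/J_\mu(1)$, which contradicts \eqref{Jfacts}.

(b) The statements about $G$ and formula \eqref{dir} follow from $J_\nu(bG(x))=xJ_\mu(b)$. By \eqref{dir} and \eqref{Jfacts},
$$
|G(x)|^2/x\leq\kappa^{-1}|G(x)|^2J_\mu(1/|G(x)|)\longrightarrow0\quad\text{as }x\to0.
$$
So \eqref{pair} gives $c=0$.\epf

We also use a basic fact on regular variation \cite[Section 1.4]{BGT}. Let $\phi$ be positive and monotone, and let $h$ be continuous and tend to $0$ or to $\infty$. If $\phi(bh(x))/\phi(h(x))$ has a finite positive limit for every $b>0$, then $\phi$ varies regularly at the limit of $h$, and the limit of the ratio is a power of $b$.

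\subsection{Proof of Theorem \ref{plane}}

{\it Sufficiency.} Cases (a) and (b) are covered by Theorem \ref{main}(C). In case (c) let $A_r=\operatorname{diag}(r^{1/\alpha_1},r^{1/\alpha_2})$, and let $\nu$ be the image of $r^{-2}\dd r\,\lambda(\dd\xi)$ under
\begin{equation}\label{polar}
(r,\xi)\mapsto A_r(\xi,1-\xi).
\end{equation}
It integrates $|y|\wedge|y|^2$ because $1<\alpha_2<\alpha_1<2$. For $G(x)=A_x(1,1)$ the substitution $r\mapsto xr$ gives $\nu_{G(x)}=x\mu$.

\medskip\noindent{\it Necessity.} If $\mu=0$, then (a) holds. Let $\mu\neq0$. If $\nu$ is carried by a line through the origin, or if $K$ lies in a line, then $(0,m,\mu)$ belongs to a one-dimensional generating pair. In this case Theorem \ref{main}(A) gives (b).

Otherwise $\nu$ is full and $K$ is a sector with angle in $(0,\pi)$. We are free to replace $(G,Z)$ by $(UG,(U^{\top})^{-1}Z)$ with an invertible matrix $U$. So assume that $K=[0,\infty)^2$. Then $\nu$ is carried by $[0,\infty)^2$. Put $J_1(b)=J_\nu(b,0)$ and $J_2(b)=J_\nu(0,b)$. Both are positive for $b>0$.

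\medskip\noindent{\it Case 1: $m\neq0$.} We have $G(0)\neq0$ and $\int\langle G(0),y\rangle\nu(\dd y)<\infty$. By Lemma \ref{full}(a), exactly one coordinate of $G(0)$ is positive, say the first. Then $\kappa_1=\int y_1\nu(\dd y)\in(0,\infty)$, and $J_1(b)/b$ increases to $\kappa_1$.

By \eqref{lap}, $J_1(bG_1(x))\leq J_m(b)+xJ_\mu(b)$. If $G_1(x)\geq\varepsilon x$ along a sequence $x\to\infty$, this gives $\kappa_1\varepsilon b\leq J_\mu(b)$ for all $b$, contrary to \eqref{Jfacts}. Hence $J_1(bG_1(x))\leq\kappa_1bG_1(x)=o(x)$. By \eqref{mink},
$$
J_2(bG_2(x))/x\longrightarrow J_\mu(b)\quad\text{as }x\to\infty.
$$
So $G_2(x)\to\infty$, and $J_\mu$ is a power function by regular variation. Since $J_2(b)=o(b^2)$ at infinity, we also get $G_2(x)^2/x\to\infty$. On the other hand $QG(0)=0$, so \eqref{pair} reads $Q_{22}G_2(x)^2=2cx$. Thus $c=0$ and (a) holds.

\medskip\noindent{\it Case 2: $m=0$ and $\theta$ is not injective on $(0,\infty)$.} The function $\theta$ is continuous with values in an arc. So some compact interval in $(0,\infty)$ contains arbitrarily close points $x\neq x'$ with $\theta(x)=\theta(x')$. For such points $G(x')=aG(x)$ and $J_\mu(ab)=(x'/x)J_\mu(b)$, where $a\neq1$ is close to $1$. The numbers $a>0$ for which $J_\mu(a\,\cdot)/J_\mu$ is constant form a closed multiplicative group. This group is not discrete, so it is $(0,\infty)$. Hence $J_\mu$ is a power function and (b) holds.

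\medskip\noindent{\it Case 3: $m=0$ and $\theta$ is injective.} By Lemma \ref{full}(b), $c=0$. The function $\theta$ is strictly monotone along the arc, and its limits at $0$ and $\infty$ are linearly independent vectors of $K$. Change coordinates again, so that these limits point along $(1,0)$ and $(0,1)$, and define $J_1,J_2$ in the new coordinates. The measure $\nu$ is still carried by $[0,\infty)^2$. The ratio $t(x)=G_2(x)/G_1(x)$ increases continuously from $0$ to $\infty$. By \eqref{lap},
\begin{align*}
xJ_\mu(b/G_1(x))&=J_\nu(b,bt(x))\longrightarrow J_1(b)\quad\text{as }x\to0,\\
xJ_\mu(b/G_2(x))&=J_\nu(b/t(x),b)\longrightarrow J_2(b)\quad\text{as }x\to\infty.
\end{align*}
Here $G_1(x)\to0$ in the first line and $G_2(x)\to\infty$ in the second. So $J_i(b)=\eta_ib^{\alpha_i}$, and $J_\mu$ varies regularly at infinity with index $\alpha_1$. By \eqref{Jfacts}, $\alpha_i\in(1,2)$. Now \eqref{mink} gives
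\begin{equation}\label{sandwich}
\max_{i=1,2}\sqrt{\eta_i(bG_i(x))^{\alpha_i}}\leq\sqrt{xJ_\mu(b)}\leq\sum_{i=1}^2\sqrt{\eta_i(bG_i(x))^{\alpha_i}},\quad b,x>0.
\end{equation}
The lower bound shows that $\alpha_2\leq\alpha_1$.

Suppose that $\alpha_1=\alpha_2=\alpha$. By \eqref{sandwich}, the ratio of the supremum to the infimum of $\sqrt{J_\mu(b)/b^\alpha}$ is at most $1+\sqrt{\eta_2t(x)^\alpha/\eta_1}$. Letting $x\to0$ gives (b).

Suppose that $\alpha_1>\alpha_2$. Then \eqref{sandwich} yields
$$
\eta_1G_1(x)^{\alpha_1}=x\lim_{b\to\infty}b^{-\alpha_1}J_\mu(b),\qquad\eta_2G_2(x)^{\alpha_2}=x\lim_{b\to0}b^{-\alpha_2}J_\mu(b).
$$
After rescaling the axes, $G(x)=A_x(1,1)$. Every $z\in(0,\infty)^2$ has the form $bG(x')$, and then
$$
J_\nu(A_xz)=J_\nu(bG(xx'))=xJ_\nu(z).
$$
The Laplacian of $J_\nu$ is the Laplace transform of $|y|^2\nu(\dd y)$, so $J_\nu$ determines $\nu$. Hence the image of $\nu$ under $A_x$ is $x\nu$. The map \eqref{polar} is a homeomorphism of $(0,\infty)\times[0,1]$ onto $[0,\infty)^2\setminus\{0\}$. In these coordinates $\nu\{r>u,\ \xi\in E\}=u^{-1}\lambda(E)$, where $\lambda(E):=\nu\{r>1,\ \xi\in E\}$ is a finite measure. Since $\mu=\nu_{(1,1)}$, we obtain (c).\epf

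\section{Spherical L\'evy noise}\label{secsph}

We work in the class introduced in \cite{BL24b}. The L\'evy measure has the form
\begin{equation}\label{sphdef}
\nu(A)=\int_{\Sp^{d-1}}\int_0^\infty\one_A(r\xi)\gamma_\xi(\dd r)\lambda(\dd\xi),\qquad C^{-1}J_\gamma\leq J_{\gamma_\xi}\leq CJ_\gamma\quad\text{for }\xi\in\operatorname{supp}\lambda.
\end{equation}
Here $\lambda$ is a finite measure whose support spans $\R^d$, $C$ is a constant, and $\gamma\neq0$ integrates $r\wedge r^2$. The spherical noise of \cite{BL22} is the case $\gamma_\xi=\gamma$.

\subsection{Main results}

The frequencies of a Bohr almost periodic function $\Pi$ are the numbers $\tau$ for which the mean value $\hat\Pi(\tau)$ of $e^{-\ii\tau t}\Pi(t)$ is nonzero. The {\it rank} of a subset of $\R$ is the dimension of its linear span over $\Q$.

\begin{tw}\label{sph}
\begin{enumerate}[(A)]
\item Let $(G,Z)$ be a generating pair with continuous $G$, with $\nu$ as in \eqref{sphdef} and with $\mu\neq0$. Then $G(0)=0$, $c=0$ and
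$$
J_\mu(b)=b^\alpha\Pi(\ln b),
$$
where $\alpha\in(1,2)$ and $\Pi$ is almost periodic with $\inf\Pi>0$. The set of frequencies of $\Pi$ has rank at most $\max\{d-2,0\}$. In particular, $\mu$ is stable if $d\leq2$. It is also stable if $G/|G|$ has a limit at $0$ or at $\infty$.
\item Let $\alpha\in(1,2)$ and let $\Lambda\subset(0,\infty)$ have finite rank $r\geq1$. There is a pair as in (A), with $d=4r+2$, for which the set of positive frequencies of $\Pi$ is exactly $\Lambda$.
\end{enumerate}
\end{tw}

The last sentence of (A) recovers the stability theorems of \cite{BL22,BL24b}. When the limit of $G/|G|$ is taken at infinity, the equality $c=0$ was left open in both papers; see \cite[Remark 4.4]{BL22}. By Example \ref{ex3}, $\mu$ need not be stable when $d\geq3$.

In view of Theorem \ref{plane}, one might expect every model with $m=0$ to be generated by an operator-stable noise with $G(x)=x^Ez$, where $E$ is a matrix and $z$ a vector. This is false.

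\begin{cor}\label{notop}
Some triplet $(0,0,\mu)$ belongs to a generating pair in $\R^6$ with continuous $G$, but to no generating pair, in any dimension, with $G(x)=x^Ez$ for $x>0$.
\end{cor}
\pf Take $\Lambda=\{2^{-k}:k\geq1\}$ in Theorem \ref{sph}(B). Suppose that the resulting triplet belongs to a pair with $G(x)=x^Ez$. Replace $G$ by its orthogonal projection onto the span of $\operatorname{supp}\nu$, where $\nu$ is full. By \eqref{dir}, $|G(x)|$ is comparable to $x^{1/\alpha}$. So $q(t)=e^{-t}G(e^{\alpha t})$ is an exponential polynomial bounded on $\R$, and its coordinates are therefore trigonometric polynomials. By \eqref{lap}, $\Pi(-t)=J_\nu(q(t))$. Approximating $J_\nu$ by polynomials, we see that the frequencies of $\Pi$ lie in the group generated by those of $q$. But no finitely generated subgroup of $\R$ contains $\Lambda$.\epf

\subsection{Proof of Theorem \ref{sph}(A)}

For $\theta\in\Sigma$ we have $0\leq\langle\theta,\xi\rangle\leq1$ on $\operatorname{supp}\lambda$, and $\int\langle\theta,\xi\rangle^2\lambda(\dd\xi)$ is bounded away from zero. By \eqref{Jfacts} and \eqref{sphdef} there is $C_1$ such that, for $\theta,\theta'\in\Sigma$ and $b>0$,
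\begin{equation}\label{comp}
C_1^{-1}J_\gamma(b)\leq J_\nu(b\theta)\leq C_1J_\gamma(b),\qquad|J_\nu(b\theta)-J_\nu(b\theta')|\leq C_1|\theta-\theta'|J_\gamma(b).
\end{equation}
This is a quantitative form of \cite[Proposition 4.9]{BL22}.

Suppose that $G(0)\neq0$. Since $J_\nu(bG(0))=J_m(b)=O(b)$, \eqref{comp} gives $J_\gamma(b)=O(b)$. Then $\int r\,\gamma_\xi(\dd r)$ is bounded in $\xi$, and $\int|y|\,\nu(\dd y)<\infty$. This contradicts Lemma \ref{full}(a). So $G(0)=0$ and $m=0$. By Lemma \ref{full}, $c=0$ and the continuous function $u(x)=\ln|G(x)|$ tends to $-\infty$ at $0$ and to $+\infty$ at $\infty$.

\medskip\noindent{\it Almost periodicity.} Put $f(t)=\ln J_\mu(e^t)$. By \eqref{dir} and \eqref{comp},
$$
f(t-u(x))+\ln x=\ln J_\gamma(e^t)+O(1),
$$
uniformly in $t$ and $x$. Subtract the case $t=0$ and recall that $u$ takes all real values. We get $f(t+w)-f(w)=\ln J_\gamma(e^t)+O(1)$, uniformly in $t,w\in\R$. So $f(t+w)-f(t)-f(w)$ is bounded. By Hyers' argument, $\lim_n2^{-n}f(2^nt)$ is an additive function at a bounded distance from $f$. It is locally bounded, hence equal to $\alpha t$ for some $\alpha$. Thus $J_\mu(b)$ and $J_\gamma(b)$ are comparable to $b^\alpha$, and $\alpha\in(1,2)$ by \eqref{Jfacts}.

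Let $\Pi(t)=e^{-\alpha t}J_\mu(e^t)$ and $\Pi_\theta(t)=e^{-\alpha t}J_\nu(e^t\theta)$. By \eqref{comp}, the family $\{\Pi_\theta:\theta\in\Sigma\}$ is compact in the supremum norm. By \eqref{dir},
$$
\Pi(t-u(x))=x^{-1}|G(x)|^\alpha\,\Pi_{\theta(x)}(t).
$$
Setting $t=0$ shows that the factor $x^{-1}|G(x)|^\alpha$ is bounded. So the translates of $\Pi$ form a relatively compact set. This is Bochner's criterion for almost periodicity.

\medskip\noindent{\it The frequencies.} Assume that $\Pi$ is not constant. Let $\tau_1,\dots,\tau_r$, $r\geq1$, be frequencies which are linearly independent over $\Q$, and let $\tau_0=0$. Choose $T_n\to\infty$ such that the uniformly bounded functions
$$
\xi\mapsto\frac1{2T_n}\int_{-T_n}^{T_n}e^{-(\alpha+\ii\tau_j)t}J_{\gamma_\xi}(e^t)\dd t,\quad j=0,\dots,r,
$$
converge weakly in $L^2(\lambda)$ to functions $a_j$. These are bounded, and $a_0$ is bounded below by a positive constant. Put
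$$
\Phi_j(z)=\int\langle z,\xi\rangle^{\alpha+\ii\tau_j}a_j(\xi)\lambda(\dd\xi),\quad z\in K.
$$
Multiply the identity $J_\nu(e^tG(x))=xe^{\alpha t}\Pi(t)$ by $e^{-(\alpha+\ii\tau_j)t}$ and average over $[-T_n,T_n]$. For each $\xi$ with $\langle G(x),\xi\rangle>0$, a shift of the interval by $\ln\langle G(x),\xi\rangle$ changes the average by a bounded amount which tends to zero. So $\Phi_j(G(x))=x\hat\Pi(\tau_j)$. The functions $\Psi_j=\hat\Pi(0)\Phi_j/(\hat\Pi(\tau_j)\Phi_0)$ are Lipschitz on $\Sigma$, and by homogeneity
\begin{equation}\label{wind}
\Psi_j(\theta(x))=e^{-\ii\tau_ju(x)},\quad x>0,\ j=1,\dots,r.
\end{equation}
In particular, $\theta$ has no limit at $0$ or at $\infty$.

By \eqref{wind} and Kronecker's theorem, $(\Psi_1,\dots,\Psi_r)$ maps the compact set $\Sigma_0=\{\theta\in\Sigma:|\Psi_j(\theta)|=1\text{ for all }j\}$ onto the $r$-dimensional torus. Hence $\Sigma_0$ has positive $r$-dimensional Hausdorff measure, and $r\leq d-1$.

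Suppose that $r=d-1$. Then $\Sigma_0$ has positive surface measure. The boundary of the convex cone $K$ is a null set, and $|\Psi_1|^2$ is homogeneous of degree zero and real analytic in the interior of $K$. So $|\Psi_1|=1$ in the interior of $K$, and by continuity on $\Sigma$. Since $K$ contains no line, $\Sigma$ is homeomorphic to a compact convex set. Therefore $\Psi_1=e^{\ii\phi}$ on $\Sigma$ with $\phi$ continuous and bounded. By \eqref{wind}, the continuous function $\phi(\theta(x))+\tau_1u(x)$ takes values in $2\pi\mathbb Z$, so it is constant. This is impossible, because $u$ is unbounded. Thus $r\leq d-2$.\epf

\subsection{Proof of Theorem \ref{sph}(B)}

The set $\Lambda$ is countable. Let $\omega_1,\dots,\omega_r$ be a basis of its span over $\Q$, and let $n=4r$. We use the usual embedding of a solenoid. Put
$$
z_{j,k}(t)=e^{\ii\omega_jt/k!},\qquad w_j(t)=\sum_{k\geq2}\frac{z_{j,k}(t)}{2^kk!},\qquad\vartheta(t)=\big(z_{j,1}(t),w_j(t)\big)_{j\leq r}\in\C^{2r}.
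$$
By stereographic projection we regard $\vartheta$ as a curve in $\Sp^n$.

We show by induction on $k$ that $z_{j,k}$ is a smooth function of $\vartheta$. This is clear for $k=1$. If it holds for all indices smaller than $k$, then
$$
\zeta=2^kk!\Big(w_j-\sum_{2\leq l<k}\frac{z_{j,l}}{2^ll!}\Big)
$$
is a smooth function of $\vartheta$, and $|\zeta-z_{j,k}|\leq1/(2k+1)$. So $|\arg(z_{j,k}/\zeta)|\leq\pi/(4k)$, and $z_{j,k}=\zeta\,(z_{j,k-1}/\zeta^k)^{1/k}$ with the principal branch. This formula is smooth near the closure of the curve, and a cut-off extends it to $\Sp^n$. Taking products and conjugates, for each $\tau\in\Lambda$ we find $f_\tau\in C^\infty(\Sp^n)$ with $f_\tau(\vartheta(t))=e^{-\ii\tau t}$.

Let $s=\alpha+\ii\tau$. By the Funk--Hecke formula, the integral operator on $\Sp^n$ with kernel $(1-\langle\vartheta,\xi\rangle)^s$ multiplies spherical harmonics of degree $l$ by
$$
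2^{n+s}\pi^{n/2}\frac{\Gamma(s+n/2)\,\Gamma(l-s)}{\Gamma(-s)\,\Gamma(l+s+n)}.
$$
These numbers are nonzero, and their moduli are of order $l^{-n-2\alpha}$. So the operator is a bijection of $C^\infty(\Sp^n)$. Let $a_\tau$ be the preimage of $f_\tau$. Choose $\varepsilon_\tau>0$ with $\sum_\tau\varepsilon_\tau(1+\sup|a_\tau|)\leq1/2$. Let $\nu$ be the image of the measure
$$
v^{-1-\alpha}\Big(1+\sum_{\tau\in\Lambda}\varepsilon_\tau\re\big(a_\tau(\xi)v^{-\ii\tau}\big)\Big)\dd v\,\dd\xi\quad\text{on }(0,\infty)\times\Sp^n
$$
under $(v,\xi)\mapsto v(1,-\xi)\in\R^{n+2}$. The bracket lies between $1/2$ and $3/2$, so \eqref{sphdef} holds.

Let $Q=0$, $G(0)=0$ and $G(x)=e^t(1,\vartheta(t))$ for $x=e^{\alpha t}$. Then $G$ is continuous and $\langle G(x),v(1,-\xi)\rangle=hv$, where $h=e^t(1-\langle\vartheta(t),\xi\rangle)\geq0$. We have $D_h(v^{-1-s}\dd v)=h^sv^{-1-s}\dd v$, and $\int h^sa_\tau(\xi)\dd\xi=e^{st}f_\tau(\vartheta(t))=x$. Therefore
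$$
\nu_{G(x)}(\dd v)=x\,v^{-1-\alpha}\Big(C_0+\sum_{\tau\in\Lambda}\varepsilon_\tau\cos(\tau\ln v)\Big)\dd v,
$$
where $C_0=\int(1-\langle\vartheta,\xi\rangle)^\alpha\dd\xi$ does not depend on $\vartheta$. So $(G,Z)$ is a generating pair. By \eqref{gamma}, and since $\Gamma$ has no zeros, the set of positive frequencies of $\Pi$ is $\Lambda$.\epf

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{ax}:} The argument is that of \cite{Ax}. We use two facts from \cite[Section 1]{Ros}.
\begin{enumerate}[(i)]
\item There is an additive map $\mathcal L:\Omega\to\Omega$ with $\mathcal L(a\,\kd f)=a'\,\kd f+a\,\kd(f')$ for $a,f\in\K$.
\item Let $c_1,\dots,c_k\in\C$ be linearly independent over $\Q$, let $g_j\in\K\setminus\{0\}$ and let $f\in\K$. If $\sum_jc_j\,\kd g_j/g_j=\kd f$, then all $g_j$ are algebraic over $\C$, that is, constant.
\end{enumerate}
For $g=e^f$ we get from (i) that $\mathcal L(\kd g/g)=\kd(g'/g)=\kd(f')$. So $\mathcal L\omega(f)=0$.

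Suppose that $\sum_lb_l\,\omega(f_l)=0$ is a nontrivial relation with the least number of terms, normalized so that one coefficient is $1$. Applying $\mathcal L$ gives the shorter relation $\sum_lb_l'\,\omega(f_l)=0$. Hence all $b_l$ are constants. Write $b_l=\sum_jn_{lj}c_j$, with integers $n_{lj}$ and with $c_j$ linearly independent over $\Q$. Put $g_j=\exp(\sum_ln_{lj}f_l)$. The relation becomes
$$
\sum_jc_j\frac{\kd g_j}{g_j}=\kd\Big(\sum_lb_lf_l\Big).
$$
By (ii), each function $\sum_ln_{lj}f_l$ is constant. So all $n_{lj}$ vanish, and then all $b_l$ vanish, a contradiction.\epf

\end{document}
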